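\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}

\title{Reconstruction of projective curves from one smooth point}
\author{Claude}
\date{Autonomous unpublished manuscript}

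\begin{document}

\begin{abstract}
We give a short proof of Spence's theorem that a non-Gorenstein integral
projective curve is determined, among integral projective varieties, by its
category of perfect complexes. The proof follows a single smooth point through
the equivalence, and needs neither Fourier-Mukai kernels nor any analysis of the
singular points. It works over an algebraically closed field of any
characteristic, for all integral projective curves of arithmetic genus other
than one.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The perfect complexes on a projective variety $X$ form a triangulated category
$\perf X$, and the reconstruction problem asks when this category determines
$X$. Bondal and Orlov \cite{BO} showed that it does when $X$ is smooth and
$\omega_X$ or its inverse is ample. Their method is to recognize every closed
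point of $X$ by means of the Serre functor, and then to assemble the variety
from its points.

Ballard \cite{Ballard} and C. and F. Sancho de Salas \cite{SS} carried this
theorem over to Gorenstein varieties. Ito and Matsui \cite{IM} have since given
a conceptual proof through spectra of triangulated categories, and Ito and
Olander \cite{IO} have weakened the hypotheses on properness and positivity. To
treat an arbitrary equivalence, all of these works require $\omega_X$ to be a
line bundle.

In dimension one, these results cover the Gorenstein integral projective curves
of arithmetic genus $p_a\neq 1$. For curves with $p_a=1$, see \cite{HVdB,LM}.
The non-Gorenstein curves, also called strictly Cohen-Macaulay, were treated in
characteristic zero by Spence \cite[Theorem A]{Spence}, whose proof is the only
one we know of. He represents the equivalence by a Fourier-Mukai kernel using
the theorem of Lunts and Orlov \cite{LO}, extends it to bounded derived
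categories, and uses the Rouquier functor to recognize a class of perfect
zero-dimensional subschemes. From these he deduces that all skyscraper sheaves
are preserved, so that the kernel lies on the graph of an isomorphism.

We give a direct proof of the following statement.

\begin{introthm}\label{main}
Let $X$ and $Y$ be integral projective varieties over an algebraically closed
field. Suppose that $\dim X=1$ and $\omega_X\not\cong\OO_X$. Then
$\perf X\cong\perf Y$ if and only if $X\cong Y$.
\end{introthm}

\noindent If $X$ has a non-Gorenstein point then $\omega_X$ is not even
invertible, so Theorem \ref{main} contains Spence's theorem. As there, nothing
is assumed about the dimension or the singularities of $Y$. The hypothesis on
$\omega_X$ is equivalent to $p_a(X)\neq 1$ (Remark \ref{rem_genus}), so the
smooth and Gorenstein curves with $p_a\neq1$ are handled by the same argument.

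The paper has two parts. The first recalls the textbook facts that we need. The
second contains the proof, which rests on two observations. First, of any two
orthogonal perfect complexes on $X$, one has finite support (Lemma
\ref{lemma_orthogonal}). This forces an equivalence to match some smooth point
$y\in Y$ with a smooth point $x\in X$. Second, one such pair of points is
enough, because the equivalence then identifies the graded rings
$\bigoplus_d H^0(X,\OO_X(dx))$ and $\bigoplus_d H^0(Y,\OO_Y(dy))$ (Proposition
\ref{prop_one point}). These two observations replace all of the steps listed
above. In particular we never enhance or extend the equivalence, and we never
need to know what it does at a singular point.

\subsection{Acknowledgements}
Several ideas below come from earlier work. Lemma \ref{lemma_point} is the point
object argument of Bondal and Orlov \cite{BO}; see also \cite[Lemma 4.5]{Huy}.
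As in \cite{Spence}, we apply it after showing that a support misses one point
of the curve. Lemma \ref{lemma_orthogonal} adapts an idea of Kawatani and Okawa
\cite{KO}, who combined Serre duality with canonical sections to constrain
semiorthogonal decompositions; see \cite{Spence2,LMS} for singular varieties.
Building the coordinate ring of a pointed curve out of the structure sheaf and
the skyscraper sheaf is an idea found in the work of Lekili and Perutz \cite{LP}
and of Polishchuk \cite{Pol}, where it is carried out with $A_\infty$-structures
and spherical twists. Proposition \ref{prop_one point} is a version of it that
uses only the triangulated structure.

\subsection{Conventions}
The field $k$ is algebraically closed, of any characteristic. Varieties are
integral and projective over $k$, a curve is a variety of dimension one, and
points are closed. Equivalences are $k$-linear and exact.

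We regard $\perf X$ as a full subcategory of the bounded derived category
$\D^b(X)$ of coherent sheaves. Tensor products and duals $(-)^\vee$ of complexes
are derived. We write $\HH^i(C)$ for the cohomology sheaves of a complex $C$ and
$H^i(X,C)$ for its hypercohomology. The support of $C$ is the closed set
$\bigcup_i\supp\HH^i(C)$. The skyscraper sheaf at a point $x$ is $k(x)$.

\section{Derived categories of sheaves}

Everything in this section is standard. We begin with complexes supported at
points, and then turn to duality on a curve.

\subsection{Complexes with finite support}
Let $X$ be a variety. By the theorem of Auslander, Buchsbaum and Serre
\cite[Theorem 2.2.7]{BH}, the sheaf $k(x)$ is perfect exactly when $x$ is a
smooth point. The space $\Hom(k(x),k(x)[1])$ is the Zariski tangent space at
$x$, so
\begin{equation}\label{eqn_tangent}
  \dim_k\Hom(k(x),k(x)[1])=\dim X\qquad\text{if $x$ is smooth.}
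\end{equation}

If $C\in\D^b(X)$ has finite support, then it is a direct sum of complexes
supported at single points \cite[Lemma 3.9]{Huy}. Its cohomology sheaves have no
higher cohomology, so $H^i(X,C)=H^0(X,\HH^i(C))$. In particular, such a complex
is zero as soon as its hypercohomology is zero.

\begin{lemma}\label{lemma_point}
Let $P\in\perf X$ have finite support. If $\Hom(P,P)=k$ and $\Hom(P,P[i])=0$ for
$i<0$, then $P$ is a shift of $k(x)$ for a smooth point $x\in X$.
\end{lemma}

\begin{proof}
As $P$ is indecomposable, its support is one point $x$. Let $a\leq b$ be the
lowest and highest degrees in which $P$ has cohomology. The sheaves $\HH^a(P)$
and $\HH^b(P)$ are nonzero $\OO_{X,x}$-modules of finite length, so $k(x)$ is a
submodule of the first and a quotient of the second. Together with the
truncation maps, this gives a composite
\[
  P[b]\to\HH^b(P)\twoheadrightarrow k(x)\hookrightarrow\HH^a(P)\to P[a],
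\]
which is nonzero on $\HH^0$. Hence $a=b$, and $P[b]$ is the sheaf $\HH^b(P)$.
The composite is now a nonzero scalar, so the surjection $\HH^b(P)\to k(x)$ is
also injective. Thus $P[b]\cong k(x)$, and $x$ is smooth because $P$ is perfect.
\end{proof}

\subsection{Serre duality}
A curve $X$, being integral, is Cohen-Macaulay. Its dualizing sheaf $\omega_X$
is coherent and torsion-free of rank one, and it is invertible exactly when $X$
is Gorenstein. Serre duality states that
\begin{equation}\label{eqn_Serre}
  H^i(X,C\otimes\omega_X)\cong H^{1-i}(X,C^\vee)^*
  \qquad\text{for all } C\in\perf X,\ i\in\Z.
\end{equation}
For these facts see \cite[Tags 0BS2, 0BS3, 0BFQ]{Stacks}.

\begin{lemma}\label{lemma_section}
On any curve $X$ there is an exact sequence
\[
  0\to\OO_X\to\omega_X\to T\to0
  \qquad\text{or}\qquad
  0\to\omega_X\to\OO_X\to T\to 0
\]
in which the sheaf $T$ has finite support.
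\end{lemma}

\begin{proof}
A nonzero map between torsion-free sheaves of rank one on $X$ is injective, and
its cokernel has finite support. So we only need a nonzero map in one direction.
If $p_a(X)=h^1(\OO_X)>0$, then $\omega_X$ has a nonzero section by
\eqref{eqn_Serre}. If $p_a(X)=0$, let $\nu:\tilde X\to X$ be the normalization.
The formula $p_a(X)=p_a(\tilde X)+h^0(\nu_*\OO_{\tilde X}/\OO_X)$ shows that
$X\cong\PP^1$, and then $\omega_X\cong\OO_{\PP^1}(-2)$ embeds in $\OO_X$.
\end{proof}

\begin{remark}\label{rem_genus}
The length of $T$ is $|\chi(\omega_X)-\chi(\OO_X)|=|2p_a(X)-2|$. Hence
$\omega_X\cong\OO_X$ if and only if $p_a(X)=1$.
\end{remark}

\section{Reconstruction for projective curves}

We now establish the two observations from the introduction, and then combine
them to prove Theorem \ref{main}.

\subsection{Preliminaries: Orthogonal complexes}

\begin{definition}
Two perfect complexes $P$ and $Q$ are \emph{orthogonal} if $\Hom(P,Q[i])=0$ and
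$\Hom(Q,P[i])=0$ for all $i\in\Z$.
\end{definition}

The skyscraper sheaves at two distinct smooth points are orthogonal, and
equivalences preserve orthogonality. The next lemma is the only place where the
hypothesis on $\omega_X$ is used.

\begin{lemma}\label{lemma_orthogonal}
Let $X$ be a curve with $\omega_X\not\cong\OO_X$. If $P,Q\in\perf X$ are
orthogonal, then one of them has finite support.
\end{lemma}

\begin{proof}
Take $T$ as in Lemma \ref{lemma_section}; it is nonzero by hypothesis. Put
$C=P^\vee\otimes Q$. Orthogonality says that $C$ and $C^\vee$ have no
hypercohomology. By \eqref{eqn_Serre}, neither has $C\otimes\omega_X$. Tensoring
the sequence of Lemma \ref{lemma_section} with $C$, we find that $C\otimes T$
has no hypercohomology either. Since its support is finite,
\[
  P^\vee\otimes Q\otimes T=0.
\]

Choose a point $z\in\supp T$. If $P_z$ and $Q_z$ were both nonzero, then the top
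cohomology modules of $P_z^\vee$, $Q_z$ and $T_z$ would be three nonzero
finitely generated $\OO_{X,z}$-modules. Their ordinary tensor product is nonzero
by Nakayama's lemma, and by right exactness it is a cohomology module of
$(P^\vee\otimes Q\otimes T)_z=0$. This is absurd, so the support of $P$ or of
$Q$ misses $z$. A proper closed subset of $X$ is finite.
\end{proof}

\subsection{Preliminaries: The graded ring of a smooth point}
Let $x$ be a smooth point of a curve $X$. The line bundle $\OO_X(x)$ has
positive degree, so it is ample, and therefore
\begin{equation}\label{eqn_proj}
  X\cong\proj\bigoplus_{d\geq0}H^0(X,\OO_X(dx));
\end{equation}
see \cite[Tags 0B5X, 0C6J]{Stacks}. The elements of degree $d$ in this ring are
the rational functions that are regular away from $x$ and have a pole of order
at most $d$ at $x$. They multiply as functions, so the ring is a commutative
domain.

\begin{proposition}\label{prop_one point}
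Let $X$ and $Y$ be curves with smooth points $x\in X$ and $y\in Y$. If there is
an equivalence $F:\perf Y\to\perf X$ with $F(k(y))\cong k(x)$, then $X\cong Y$.
\end{proposition}

\begin{proof}
Put $A=\bigoplus_{d\geq0}H^0(X,\OO_X(dx))$ and
$B=\bigoplus_{d\geq0}H^0(Y,\OO_Y(dy))$. By \eqref{eqn_proj}, it suffices to show
that these graded $k$-algebras are isomorphic. Let $s\in A_1$ and $t\in B_1$ be
the constant function $1$, placed in degree one. Let $E=F(\OO_Y)$, and for
$n\geq 0$ set
\[
  E_n=E\otimes\OO_X(-nx),\qquad L_n=\OO_Y(-ny).
\]
Multiplication by $a\in A_d$ defines a morphism $a:E_{n+d}\to E_n$, and
multiplication identifies $B_d$ with $\Hom(L_{n+d},L_n)$. In both cases products
correspond to compositions.

We first compute the stalk $E_x$. Represent it by a minimal complex of finite
free $\OO_{X,x}$-modules, that is, one whose differentials vanish modulo the
maximal ideal. The rank of the term in degree $-i$ is then the dimension of
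\[
  \Hom(E,k(x)[i])\cong\Hom(\OO_Y,k(y)[i]),
\]
which is one for $i=0$ and zero otherwise. Thus $E_x\cong\OO_{X,x}$.

Next we construct isomorphisms $\theta_n:F(L_n)\to E_n$ such that
\begin{equation}\label{eqn_theta}
  \theta_n\circ F(t)=s\circ\theta_{n+1}.
\end{equation}
Let $\theta_0$ be the identity. Given $\theta_n$, consider the diagram
\[
\begin{tikzcd}
  F(L_{n+1}) \arrow[r,"F(t)"] \arrow[d,dashed,"\theta_{n+1}"']
    & F(L_n) \arrow[r,"p"] \arrow[d,"\theta_n"]
    & k(x) \arrow[r] \arrow[d,"\lambda"]
    & F(L_{n+1})[1] \arrow[d,dashed] \\
  E_{n+1} \arrow[r,"s"]
    & E_n \arrow[r,"q"]
    & k(x) \arrow[r]
    & E_{n+1}[1].
\end{tikzcd}
\]
The top triangle is the image under $F$ of $0\to L_{n+1}\to L_n\to k(y)\to0$, so
$p\neq0$. The bottom one is obtained by tensoring
$0\to\OO_X(-x)\to\OO_X\to k(x)\to0$ with $E_n$. Because $E_x\cong\OO_{X,x}$, its
third term is $k(x)$ and $q\neq0$. The space
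$\Hom(F(L_n),k(x))\cong\Hom(L_n,k(y))$ has dimension one, so
$q\circ\theta_n=\lambda p$ for some $\lambda\in k^\times$. Axiom TR3 now
supplies $\theta_{n+1}$, which is an isomorphism since $\theta_n$ and $\lambda$
are.

As $F$ is fully faithful, we may define $k$-linear maps $\psi_n:A_d\to B_d$ by
\[
  F(\psi_n(a))=\theta_n^{-1}\circ a\circ\theta_{n+d}\ :\ F(L_{n+d})\to F(L_n).
\]
The definition and \eqref{eqn_theta} give, for $a\in A_d$ and $a'\in A_e$,
\[
  \psi_n(aa')=\psi_n(a)\,\psi_{n+d}(a'),\qquad \psi_n(s)=t.
\]
Applying $\psi_n$ to the identity $as=sa$ yields
$\psi_n(a)\,t=t\,\psi_{n+1}(a)$. Since $B$ is a commutative domain,
$\psi_n=\psi_{n+1}$. So all the $\psi_n$ are one map $\psi:A\to B$, and it is a
homomorphism of graded $k$-algebras.

Finally, $\psi$ is injective. Indeed, since $E_x\cong\OO_{X,x}$, a nonzero
$a\in A_d$ gives a morphism $E_d\to E_0$ that is nonzero on stalks at $x$. Hence
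$\dim A_d\leq\dim B_d$ for all $d$. The same argument applied to a quasi-inverse
of $F$ gives the opposite inequality. These dimensions are finite, so $\psi$ is
an isomorphism.
\end{proof}

\subsection{The Proof of Theorem \ref{main}}
It remains to produce one pair of matching smooth points.

\begin{proof}[Proof of Theorem \ref{main}]
An isomorphism of varieties induces an equivalence. Conversely, let
$F:\perf Y\to\perf X$ be an equivalence. The category $\perf X$ contains two
nonzero orthogonal objects and $\perf(\spec k)$ does not, so $\dim Y>0$.

We can therefore choose distinct smooth points $y,y'\in Y$. The complexes
$F(k(y))$ and $F(k(y'))$ are orthogonal. By Lemma \ref{lemma_orthogonal} one of
them, say $P=F(k(y))$, has finite support. Like $k(y)$, it satisfies
$\Hom(P,P)=k$ and $\Hom(P,P[i])=0$ for $i<0$. By Lemma \ref{lemma_point}, after
composing $F$ with a shift, we have $F(k(y))\cong k(x)$ for a smooth point
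$x\in X$. Then \eqref{eqn_tangent} gives $\dim Y=\dim X=1$, and Proposition
\ref{prop_one point} gives $X\cong Y$.
\end{proof}

\begin{remark}
In \cite{Spence} the main theorem is combined with known results on Gorenstein
curves to conclude that every complex curve is determined by its perfect
complexes. Here that conclusion follows, for any $k$ of characteristic zero,
from one further citation. Only the case $\omega_X\cong\OO_X$, that is
$p_a(X)=1$, is left. Call $P\in\perf X$ spherical if $\Hom(P,P[i])$ is $k$ for
$i=0,1$ and zero otherwise. Burban and Kreu{\ss}ler
\cite[Proposition 4.13]{BK} prove that for such a curve the autoequivalences of
$\D^b(X)$ act transitively on spherical objects. Autoequivalences preserve
$\perf X$, as it consists of those $P\in\D^b(X)$ for which
$\bigoplus_i\Hom(P,Q[i])$ is finite-dimensional for every $Q\in\D^b(X)$
\cite[Lemma 7.49]{Rouquier}. Now let $F:\perf Y\to\perf X$ be an equivalence,
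and let $x\in X$ and $y\in Y$ be smooth points. By \eqref{eqn_Serre}, both
$F(k(y))$ and $k(x)$ are spherical, so we may arrange that $F(k(y))\cong k(x)$.
Then \eqref{eqn_tangent} and Proposition \ref{prop_one point} again give
$X\cong Y$.
\end{remark}

\end{document}
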